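\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\va}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Marcinkiewicz-type discretization with the optimal number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an $N$-dimensional function space satisfy the Nikol'skii inequality $\|f\|_\infty\le\sqrt{KN}\|f\|_2$. We prove that $C(p_0)KN\va^{-2}$ points with equal weights discretize all the $L_p$ norms, $0<p_0\le p\le2$, simultaneously with relative error $\va$. For each $0<p<2$ this is sharp in $K$, $N$ and $\va$ jointly, as long as $\va$ is at least a fixed negative power of $N$. The main step is a theorem of Kadison--Singer type for the function $1-\cos t$.
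\end{abstract}

\section{Introduction}

We first fix the setting. Let $(\Omega,\mu)$ be a probability space, and let $X_N$ be an $N$-dimensional space of real measurable functions defined at every point of $\Omega$. We write $\|f\|_p^p=\int_\Omega|f|^p\,d\mu$ for $0<p<\infty$, and $\|f\|_\infty=\sup_\Omega|f|$.

\medskip\noindent{\bf Marcinkiewicz problem.} Given $p$ and $\va\in(0,1)$, find as few points $\xi^1,\dots,\xi^m\in\Omega$ as possible, repetitions allowed, such that
\begin{equation}\label{MZ}
(1-\va)\|f\|_p^p\le\frac1m\sum_{j=1}^m|f(\xi^j)|^p\le(1+\va)\|f\|_p^p,\qquad\forall f\in X_N.
\end{equation}
{\bf Marcinkiewicz problem with weights.} The same question, with positive numbers $\ld_j$ of our choice in place of the factors $1/m$.

\medskip
The first problem needs an assumption on $X_N$. The usual one is the Nikol'skii inequality
\begin{equation}\label{Nik}
\|f\|_\infty\le\sqrt{KN}\,\|f\|_2,\qquad\forall f\in X_N.
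\end{equation}
Dai, Prymak, Shadrin, Temlyakov and Tikhonov proved the following.

\begin{thm}[\cite{DPSTT}]\label{old}
Let $1\le p\le2$, and let \eqref{Nik} hold with $\log K\le\alpha\log N$. Then \eqref{MZ} can be achieved with $m\le C_p(\alpha,\va)KN\log^3N$.
\end{thm}

They asked whether the logarithms can be removed. Their power was lowered in \cite{Ko,DKT}. For $p=2$, a bound linear in $N$ was derived in \cite{LT} from the theorem of Marcus, Spielman and Srivastava \cite{MSS}, and $CKN\va^{-2}$ points are now known to suffice (see \cite[Remark 1.4]{DK}). For $p<2$ the question was recently answered by Dai and Kosov. Theirs is the best result known to us.

\begin{thm}[\cite{DK}]\label{DKthm}
Let \eqref{Nik} hold and $0<p_0\le1$. Then \eqref{MZ} can be achieved for all $p\in[p_0,2]$ by the same $m$ points, where
\[
m\le\begin{cases}CKN\va^{-2}\log^3(2/\va),&p_0=1,\\ C_{p_0}KN\va^{-2/p_0}\log^{1/p_0}(2/\va),&0<p_0<1.\end{cases}
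\]
\end{thm}

With weights, and for a single exponent, $C_pN\va^{-2}$ points suffice for every $X_N$ when $1\le p\le2$. This is due to Batson, Spielman and Srivastava \cite{BSS} for $p=2$, to Reis and Rothvoss \cite{RR} for $p=1$, and to Dai and Kosov \cite{DKw} for $1<p<2$, with $C_p=C(p-1)^{-2}$. For $p<1$, the weighted bound in \cite{DK} is $C_pN\va^{-2/p}\log^{1/p}(2/\va)$.

Our aim is to obtain the order $KN\va^{-2}$ with equal weights, on the whole range $0<p\le2$, and to show that this order is correct. The results are stated in Section~\ref{sec:main}. The origins of the method and the remaining questions are discussed in Section~\ref{sec:disc}.

Below, $C$ denotes a positive absolute constant that may change from line to line. We put $[M]=\{1,\dots,M\}$ and $\R_+=[0,\infty)$, and $|\cdot|$ is the Euclidean norm of a vector or the cardinality of a set. Products and functions of vectors are taken coordinatewise.

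\section{Main results}\label{sec:main}

Our principal result is the following discretization theorem.

\begin{thm}\label{T1}
Let $X_N$ satisfy \eqref{Nik}, and let $0<p_0\le2$, $0<\va<1$. For every integer
\[
m\ge Cp_0^{-4}KN\va^{-2}
\]
there are points $\xi^1,\dots,\xi^m\in\Omega$ for which \eqref{MZ} holds simultaneously for all $p\in[p_0,2]$. The same is true for spaces of complex functions.
\end{thm}

This removes the factor $\log^3(2/\va)$ from Theorem~\ref{DKthm} when $p_0=1$. When $p_0<1$, it also lowers the exponent of $1/\va$ from $2/p_0$ to $2$.

Theorem~\ref{T1} rests on a selection theorem. Put
\[
\phi(t)=1-\cos t,\qquad\psi(t)=\log^2(1+|t|).
\]

\begin{thm}\label{T2}
Let $M$ be even, and let $X\subset\R^M$ be a subspace such that
\begin{equation}\label{lev}
\max_i f_i^2\le\delta|f|^2,\qquad\forall f\in X.
\end{equation}
Then there are signs $s_i=\pm1$, with $s_{2k}=-s_{2k-1}$ for all $k$, such that
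\begin{equation}\label{cos}
\Big|\sum_{i=1}^Ms_i\phi(f_i)\Big|\le C\sqrt\delta\sum_{i=1}^M\psi(f_i),\qquad\forall f\in X.
\end{equation}
The same signs satisfy
\begin{equation}\label{pow}
\Big|\sum_{i=1}^Ms_i|f_i|^p\Big|\le\frac{C\sqrt\delta}{p^2}\sum_{i=1}^M|f_i|^p,\qquad\forall f\in X,\quad 0<p\le2.
\end{equation}
\end{thm}

The corresponding errors in \cite[Theorem 1.3]{DK} are of order $\sqrt\delta\log^{3/2}(1/\delta)$ for $p\ge1$, and $\delta^{p_0/2}\log^{1/2}(1/\delta)$ for $p\ge p_0$ with $p_0<1$.

A change of density gives a weighted theorem with no assumption on the space. It improves the weighted bounds quoted above when $p<1$, and its constant stays bounded as $p\downarrow1$.

\begin{thm}\label{T3}
Let $0<p\le2$ and $0<\va<1$. For every $N$-dimensional subspace $X_N$ of $L_p(\Omega)$, the problem with weights has a solution with $m\le Cp^{-4}N\va^{-2}$.
\end{thm}

Lastly, we give matching lower bounds.

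\begin{thm}\label{T4}
Let $0<p<2$ and $K\ge1$. Let $k\ge2$ be even, $n\ge2$ and $N=k(n-1)+1$. There is a space $X_N$ satisfying \eqref{Nik} such that, for
\[
n^{-(k-1)/2}\le\va\le1/4,
\]
inequality \eqref{MZ} implies $m\ge c(p,k)KN\va^{-2}$, and its weighted version implies $m\ge c(p,k)N\va^{-2}$. Here $c(p,k)>0$. For $k=2$ this also holds with $p=2$.
\end{thm}

Since $k$ is arbitrary, Theorems~\ref{T1} and \ref{T3} have the optimal order for $p<2$ in every range $\va\ge N^{-A}$ with $A$ fixed.

We close the section by showing that the constant in Theorem~\ref{T1} must grow at least like $1/p_0$. In particular, one cannot take $p_0=0$.

\begin{Example}
Let $s\ge2$ be even, $n=2^s$, $N=n+1$ and $p=1/s$. Let $\Omega$ be the disjoint union of $\{\pm1\}^s$ and $S=[s]$. Each $\eta\in\{\pm1\}^s$ has mass $1/N$, and $S$ has total mass $1/N$, spread uniformly. Let $X_N$ consist of the functions
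\[
f(\eta)=y_\eta,\qquad f(a)=b+n^{-1/2}\sum_\eta y_\eta\eta_a\quad(a\in S),
\]
with $y\in\R^n$ and $b\in\R$. We have $|f(a)-b|\le|y|$. Hence $|f(a)|$ is at most $2|y|$ plus the quadratic mean of $f$ on $S$, and \eqref{Nik} holds with $K=5$.

Assume \eqref{MZ} with $\va=1/10$, and let $m_S$ count the sampling points in $S$. Testing with $\mathbf 1_S$ gives $0.9\le Nm_S/m\le1.1$. Suppose $m_S\le s/2$. Choose $\eta$ with exactly $s/2$ negative entries, which include all the sampled points of $S$. Let $f^\pm$ correspond to $y=e_\eta$ and $b=\pm n^{-1/2}$. Then
\[
\|f^\pm\|_p^p=(1+\theta/2)/N,\qquad\text{where }\theta=(2n^{-1/2})^p\in[2^{-1/2},1].
\]
Their discrete sums differ by $\theta m_S/m>0.6/N$, whereas \eqref{MZ} allows at most $0.3/N$. Therefore $m_S>s/2$, and $m\ge N/(3p)$.
\end{Example}

\section{Proof of Theorem \ref{T2}}\label{sec:sel}

Inequality \eqref{pow} follows from \eqref{cos}. Indeed, for $0<p<2$,
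\begin{equation}\label{int}
\int_0^\infty\phi(rt)\frac{dr}{r^{1+p}}=a_p|t|^p,\qquad\int_0^\infty\psi(rt)\frac{dr}{r^{1+p}}=b_p|t|^p.
\end{equation}
Splitting the integrals at $r|t|=1$ gives
\[
Ca_p\ge p^{-1}+(2-p)^{-1},\qquad b_p\le C\big(p^{-3}+(2-p)^{-1}\big).
\]
So $b_p/a_p\le Cp^{-2}$, and we apply \eqref{cos} to $rf$ and integrate. The case $p=2$ follows by continuity.

Since $\phi\le C\psi$, in proving \eqref{cos} we may assume $\delta\le2^{-8}$. Throughout this section,
\[
\gamma=\sqrt\delta,\qquad\Lambda=\gamma^{-1/4}\ge2.
\]

\subsection{Reduction to the construction of a density}

We start with two known lemmas and include their short proofs. The first is the usual iteration of the theorem of \cite{MSS}; compare \cite{NOU}.

\begin{lem}\label{frames}
There is a partition of $[M]$ into $r\ge(C\delta)^{-1}$ sets $R$, each of which satisfies
\begin{equation}\label{frame}
\sum_{l\in R}f_l^2\ge\delta|f|^2,\qquad\forall f\in X.
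\end{equation}
\end{lem}

\begin{proof}
By \cite[Corollary 1.5]{MSS}, if $\sum u_iu_i^T=I$ and $|u_i|^2\le\delta'$, then the indices split into two parts, and the sum over each part has norm at most $(2^{-1/2}+\sqrt{\delta'})^2$. For $\delta'\le1$, each of the two sums is therefore at least $\frac12(1-5\sqrt{\delta'})I$.

Suppose that $\sum_{l\in S}f_l^2\ge\alpha|f|^2$ on $X$, with $\alpha\ge100\delta$. The restriction of $X$ to $S$ satisfies \eqref{lev} with $\delta'=\delta/\alpha$. So $S$ splits into two sets that have the same property with the constant
\[
\tfrac\alpha2\big(1-5\sqrt{\delta/\alpha}\big)\in[\alpha/4,\alpha/2].
\]
Start from $S=[M]$ and $\alpha_0=1$. Keep splitting all the parts until the first $k$ with $\alpha_k<100\delta$. Then $\alpha_k\ge25\delta$. The numbers $5\sqrt{\delta/\alpha_j}$, $j<k$, are at most $1/2$ and grow geometrically. Hence $\alpha_k\ge2^{-k}/C$, and $r=2^k\ge(C\delta)^{-1}$.
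\end{proof}

For a probability measure $P$ on $\R^d$ and $v\in\R^d$, put
\[
d(P,v)=\sup_A|P(A)-P(A+v)|,
\]
the supremum being over Borel sets. This is an even, subadditive function of $v$. The next lemma and its proof are due to Karingula and Lovett \cite{KL}, who simplified the argument of Guo, Fang and Lu \cite{GFL}. We need it for general measures.

\begin{lem}\label{signs}
Let $P$ have mean $\bar x$ and be carried by a closed convex set $\cK\subset\R^d$. If $d(P,6v_k)\le1/3$ for $k=1,\dots,n$, then $\bar x+\sum_ks_kv_k\in\cK$ for some signs $s_k$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $d$ at once. The case $n=0$ is clear. Let $v=v_n$, and let $P^\pm$ be the translates of $P$ by $\pm3v$. Define a probability measure $P'$ on $\R^{d+1}$ by placing $\frac12\max(P^+,P^-)$ on $\R^d\times\{0\}$ and $\frac12\min(P^+,P^-)$ on $\R^d\times\{1\}$. Its mean is $(\bar x,\beta)$, where $\beta=\frac12(1-d(P,6v))\ge\frac13$. The inequality
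\[
|\max(a,b)-\max(a',b')|+|\min(a,b)-\min(a',b')|\le|a-a'|+|b-b'|
\]
gives $d(P',(6v_k,0))\le1/3$. Moreover, $P'$ is carried by the closed convex set
\[
\cK'=\{(x,t):\ t\ge0,\ \ x+3(a\pm t)v\in\cK\text{ for some }a\text{ with }|a|+t\le1\}.
\]
By induction, $(\bar x+\sum_{k<n}s_kv_k,\beta)\in\cK'$ for some signs. The corresponding interval $[a-\beta,a+\beta]\subset[-1,1]$ has length at least $2/3$, so it contains $1/3$ or $-1/3$. This determines $s_n$.
\end{proof}

Call a Borel set $D\subset\R_+^M$ \emph{increasing} if $D+\R_+^M\subset D$. Call a probability density $\rho$ on $\R^M$ \emph{admissible for $D$} if it vanishes outside $D$ and $\rho(x)\exp(2\sum_ix_i)$ is nondecreasing in each variable. In that case $\rho(x+te_i)\ge e^{-2t}\rho(x)$ for $t>0$, whence
\begin{equation}\label{TV}
d(\rho,te_i)\le2t.
\end{equation}

\begin{prop}\label{key}
There is an absolute constant $C_1$ with the following property. Let $R$ satisfy \eqref{frame}, and let $D_R$ be the increasing set of all $x\in\R_+^M$ such that
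\[
\sum_{i=1}^M(1-x_i)\phi(f_i)\le\frac{C_1}\gamma\sum_{l\in R}\psi(f_l),\qquad\forall f\in X.
\]
Then some density $\rho$ admissible for $D_R$ satisfies $\int x_i\rho\,dx\le1+C\gamma$ for every $i$.
\end{prop}

We postpone the proof and first deduce \eqref{cos}. Choose $R$ uniformly at random from the partition of Lemma~\ref{frames}, and then choose $x$ according to the density of Proposition~\ref{key}. Let $P$ be the law of $(x,\mathbf 1_R)\in\R^{2M}$. It is carried by the closed convex set
\[
\cK=\Big\{(x,z):\ \sum_i(1-x_i)\phi(f_i)\le\frac{C_1}\gamma\sum_iz_i\psi(f_i)\ \ \forall f\in X\Big\}.
\]
Its mean is $(\bar x,r^{-1}\mathbf 1)$, with $\bar x_i\le1+C\gamma$. Apply Lemma~\ref{signs} to $P\otimes P$, to $\cK\times\cK$, and to the vectors
\[
v_k=\tfrac1{144}\big((e_{2k-1}-e_{2k},0),\ (e_{2k}-e_{2k-1},0)\big),\qquad k\le M/2.
\]
Each $6v_k$ is a sum of four coordinate shifts of length $1/24$, so the hypothesis follows from \eqref{TV}. We obtain a sign vector $s$ with $s_{2k}=-s_{2k-1}$ such that both points $(\bar x\pm s/144,r^{-1}\mathbf 1)$ lie in $\cK$. Thus
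\[
\frac1{144}\Big|\sum_is_i\phi(f_i)\Big|\le C\gamma\sum_i\phi(f_i)+\frac{C_1}{\gamma r}\sum_i\psi(f_i)\le C\gamma\sum_i\psi(f_i),
\]
which is \eqref{cos}.

The rest of the section proves Proposition~\ref{key}. By convexity, it will be enough to bound $\sum c_i\int x_i\rho\,dx$ for one positive weight $c$ at a time. We shall add to a vector of independent exponential variables a small correction of low entropy, so that the sum lies in $D_R$. The law of the sum will then be replaced by an admissible density.

\subsection{The size of the correction}

In this subsection and the next, $B$ is a finite set, $c_i>0$ for $i\in B$, and $H$ is a real matrix whose rows are indexed by $B$ and have norm at most $1/2$. Put
\[
q(h)=\sum_l\log(1+h_l^2).
\]
For $x\in\R^B$ and $u\ge0$, define
\[
G_u(x)=\min\big\{\ip c\ld:\ \ld\in\R_+^B,\ \ \ip{x-\ld}{\phi(Hh)}\le u\,q(h)\text{ for all }h\big\}.
\]
Directly from the definition, $G_u$ is convex, and
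\[
G_{u+u'}(x+x')\le G_u(x)+G_{u'}(x'),\qquad G_u(x)\le\sum_ic_i|x_i|.
\]
Whenever we take a minimizer, we take the one of least norm, which depends measurably on $x$.

\begin{lem}\label{type2}
If $y$ is a random vector in $\R^B$ with independent centered coordinates, then
\[
\E G_u(y)\le\frac{80}u\sum_ic_i\E y_i^2,\qquad u>0.
\]
\end{lem}

\begin{proof}
Let $g$ be a standard Gaussian vector. For $\sigma\in\R^B$, put $S(\sigma)=\sum c_i\sigma_i^2$. We first show that
\begin{equation}\label{gauss}
\E G_u(\sigma g)\le24S(\sigma)/u.
\end{equation}
Let $\omega$ be independent of $g$ and have independent coordinates with density $\frac2\pi(1+t^2)^{-2}$. These coordinates are centered and have variance $1$. So $Z=H\omega$ satisfies
\begin{equation}\label{quarter}
\E\phi(Z_i)^2\le2\E\phi(Z_i)\le\E Z_i^2\le1/4.
\end{equation}
Up to a constant factor, $\omega$ has the density $e^{-V}$, where $V=2q$. Since
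\[
(1+(t+h)^2)(1+(t-h)^2)\le(1+t^2)^2(1+h^2)^2,
\]
we have
\begin{equation}\label{second}
V(\omega+h)+V(\omega-h)-2V(\omega)\le4q(h).
\end{equation}

Put $t=4/u$, and define
\[
F(\omega)=-t\sigma\cos(H\omega),\qquad w=g+F(\omega).
\]
The conditional density $\pi_w$ of $\omega$ given $w$ is proportional to
\[
\exp\big(-V(\omega)-|w-F(\omega)|^2/2\big).
\]
For every $w$ and $h$, Jensen's inequality gives
\begin{equation}\label{KLpos}
\E\big[\log\pi_w(\omega)-\log\pi_w(\omega\pm h)\,\big|\,w\big]\ge0.
\end{equation}
With $\Delta^\pm=F(\omega\pm h)-F(\omega)$, the expression inside the expectation equals
\[
V(\omega\pm h)-V(\omega)-\ip g{\Delta^\pm}+\tfrac12|\Delta^\pm|^2.
\]
Elementary trigonometry gives
\[
\Delta^++\Delta^-=2t\sigma\cos(Z)\,\phi(Hh),\qquad(\Delta^\pm)^2\le2t^2\sigma^2\phi(Hh).
\]
Adding the two inequalities \eqref{KLpos} and using \eqref{second}, we get
\[
\big\langle\sigma\E[g\cos Z\,|\,w]-t\sigma^2,\ \phi(Hh)\big\rangle\le\frac2t\,q(h)\qquad\text{for all }h.
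\]
Therefore $G_{u/2}(\sigma\E[g\cos Z\,|\,w])\le tS(\sigma)$.

Now set $\sigma'=\sigma\phi(Z)$. Since $g=w-F$,
\[
\sigma g=\sigma\E[g\cos Z\,|\,w]+\E[\sigma'g\,|\,w]+\sigma(\E[F\,|\,w]-F).
\]
On the last term, $G_0$ is at most $2tS(\sigma)$. By subadditivity and convexity,
\[
\E G_u(\sigma g)\le12S(\sigma)/u+\E G_{u/2}(\sigma'g).
\]
Here $\sigma'$ is independent of $g$, and $\E(\sigma_i')^2\le\sigma_i^2/4$ by \eqref{quarter}. So the inequality can be applied again, conditionally on $\sigma'$. After $k$ steps, the accumulated terms are at most $12u^{-1}S(\sigma)\sum_{j<k}2^{-j}$, and the remainder is at most $2^{-k}\sum c_i|\sigma_i|$. This proves \eqref{gauss}.

Finally, let $y'$ be an independent copy of $y$, and let $g$ be independent of both. By Jensen's inequality and the symmetry of the coordinates of $y-y'$,
\[
\E G_u(y)\le\E G_u(y-y')\le\E G_u\big(\sqrt{\pi/2}\,(y-y')g\big)\le\frac{24\pi}u\sum_ic_i\E y_i^2.\qedhere
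\]
\end{proof}

\subsection{The entropy of the correction}

We write $\cH$ for Shannon entropy, with natural logarithms. From now on in this section, $\xi$ has independent coordinates with density $e^{-t}$ on $\R_+$.

\begin{lem}\label{compress}
Suppose that $b\le c_i\le\Lambda b$ on $B$, and put $n=\sum_Bc_i$. There is a random vector $\ld\in\R_+^B$, defined jointly with $\xi$ and taking countably many values, such that almost surely
\begin{equation}\label{corr}
\ip{\mathbf 1-\xi-\ld}{\phi(Hh)}\le\frac3\gamma\,q(h)\qquad\text{for all }h,
\end{equation}
and
\[
\E\ip c\ld\le C\gamma n,\qquad\Lambda b\,\cH(\ld)\le C\gamma n.
\]
\end{lem}

\begin{proof}
Write $G=G_{1/\gamma}$. Given $\ld\in\R_+^B$ and $\kappa>0$, round each coordinate of $\ld$ independently, and without bias, to one of the two adjacent multiples of $\kappa$. This gives a vector $\kappa z$ with $z\in\Z_+^B$, and the $i$th rounding error has variance at most $\kappa\ld_i$. By Lemma~\ref{type2},
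\begin{equation}\label{round}
\E G(\ld-\kappa z)\le80\gamma\kappa\ip c\ld.
\end{equation}

We use this twice. Let $\ld^0$ be the minimizer for $G(\mathbf 1-\xi)$. Round $\ld^0$ to $\gamma^{-1/2}z^1$, and let $\ld^1$ be the minimizer for $G(\ld^0-\gamma^{-1/2}z^1)$. Round $\ld^1$ to $z^2$, with $\kappa=1$, and let $\ld^2$ be the minimizer for $G(\ld^1-z^2)$. By Lemma~\ref{type2} and \eqref{round},
\[
\E\ip c{\ld^0}\le C\gamma n,\qquad\E\ip c{\ld^1}\le C\gamma^{3/2}n,\qquad\E\ip c{\ld^2}\le C\gamma^{5/2}n.
\]
Put $z^3=\lfloor\ld^2/\gamma\rfloor$ and
\[
\ld=\gamma^{-1/2}z^1+z^2+\gamma z^3+\gamma\mathbf 1.
\]
Coordinatewise,
\[
\mathbf 1-\xi-\ld\le(\mathbf 1-\xi-\ld^0)+(\ld^0-\gamma^{-1/2}z^1-\ld^1)+(\ld^1-z^2-\ld^2).
\]
Since $\phi\ge0$, this gives \eqref{corr}.

For $a=1,2,3$ we have $\E\ip c{z^a}\le C\gamma^{3/2}n$. In particular, $\E\ip c\ld\le C\gamma n$. Comparing the law of $z^a$ with a product of geometric laws of ratio $\beta=\gamma^{3/2}$ gives
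\[
\cH(z^a)\le\log\frac1\beta\cdot\E\sum_iz_i^a+|B|\log\frac1{1-\beta}\le C\gamma^{3/2}\log\frac1\gamma\cdot\frac nb.
\]
Hence $\Lambda b\,\cH(\ld)\le C\gamma^{5/4}\log(1/\gamma)\,n\le C\gamma n$.
\end{proof}

\subsection{Separating the levels of the weight}

Lemma~\ref{compress} needs weights that agree up to the factor $\Lambda$. For general $c_1,\dots,c_M>0$, we apply it to each of the sets
\[
B_j=\{i:\ \Lambda^j\le c_i<\Lambda^{j+1}\},\qquad j\in\Z.
\]
The next lemma shows that the resulting errors have a sum that does not depend on the number of these sets.

\begin{lem}\label{local}
Let $R$ satisfy \eqref{frame}. There are sets $B_j'\subset B_j$ and matrices $H_j$, whose rows are indexed by $B_j'$ and have norm at most $1/2$, with the following properties.
\begin{enumerate}
\item[\rm(i)] The sum of $c_i$ over $i\notin\bigcup_jB_j'$ is at most $C\gamma\sum_{i=1}^Mc_i$.
\item[\rm(ii)] For every $f\in X$ there are vectors $h_j$ such that $H_jh_j=f|_{B_j'}$ and
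\[
\sum_jq(h_j)\le C\sum_{l\in R}\psi(f_l).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $A:\R^R\to X$ be the orthogonal projection onto $X|_R$ followed by the inverse of the restriction map. Then $A(f|_R)=f$ for $f\in X$. By \eqref{frame} and \eqref{lev}, we have $\|A\|^2\le1/\delta$, and the rows $A_i$ of $A$ satisfy $|A_i|\le1$. We discard any zero columns of $A$.

Divide the columns into the classes
\[
R_k=\Big\{l:\ \Lambda^k\le\sum_ic_iA_{il}^2<\Lambda^{k+1}\Big\},\qquad k\in\Z.
\]
Let $E_k$ be the span of the rows $A_i$ with $c_i\ge\Lambda^k$. Let $\Pi_k$ be the orthogonal projection onto $E_k\ominus E_{k+1}$. These projections are mutually orthogonal, the rank of $\Pi_k$ is at most $|B_k|$, and $A_i=\sum_{k\ge j}\Pi_kA_i$ for $i\in B_j$. Note also that
\begin{equation}\label{count}
\sum_k\Lambda^k(|B_k|+|R_k|)\le2\sum_ic_i.
\end{equation}

For $d\in\Z$, put $\tau_d=\Lambda^{\max(d-13,0)/4}$. Let $U_j=\sum_{k\ge j}\tau_{k-j}\Pi_k$, and let $T_j$ be the diagonal matrix whose entries on $R_k$ equal $\tau_{k-j}$. For $i\in B_j$, put
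\[
v_i=\sum_{k>j+13}\tau_{k-j}^2\Big(|\Pi_kA_i|^2+\sum_{l\in R_k}A_{il}^2\Big).
\]
Let $B_j'=\{i\in B_j:v_i\le1\}$, and let $A^{(j)}$ consist of the rows of $A$ indexed by $B_j'$. Define the block matrix
\[
H_j=\tfrac14\big[\,A^{(j)}U_j,\ \ A^{(j)}T_j,\ \ I\,\big].
\]
The square of the norm of its $i$th row is at most $(3+v_i)/16\le1/4$.

\emph{Proof of} (i). Since $\|A\|^2\le\delta^{-1}=\Lambda^8$,
\[
\sum_{i\in B_j}v_i\le\Lambda^8\sum_{k>j+13}\tau_{k-j}^2(|B_k|+|R_k|).
\]
Moreover, $\sum_{d>13}\Lambda^{-d}\tau_d^2\le3\Lambda^{-13}$. By \eqref{count}, the sum in (i) is at most
\[
\sum_j\Lambda^{j+1}\sum_{i\in B_j}v_i\le3\Lambda^{-4}\sum_k\Lambda^k(|B_k|+|R_k|)\le6\gamma\sum_ic_i.
\]

\emph{Proof of} (ii). Write $f|_R=y'+y$, where $y'$ keeps the entries of modulus at most $1$ and $y$ keeps the others.

For each $j$, define a random vector $\tilde y^j$ with independent coordinates and mean $y$ as follows. If $l\in R_k$ with $k<j$, put $\theta=\theta_{jl}=\Lambda^{(j-k-1)/2}$. If in addition $1<|y_l|<\theta$, we call the pair $(j,l)$ \emph{rounded}. For such a pair, $\tilde y_l^j$ equals $\theta\operatorname{sgn}y_l$ with probability $|y_l|/\theta$, and $0$ otherwise. For all other pairs, $\tilde y_l^j=y_l$. Set
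\[
h_j=4\Big(\sum_{k\ge j}\tau_{k-j}^{-1}\Pi_ky',\ \ T_j^{-1}\tilde y^j,\ \ A^{(j)}(y-\tilde y^j)\Big).
\]
For every outcome, $H_jh_j=A^{(j)}(y'+y)=f|_{B_j'}$. It is therefore enough to bound $\E\sum_jq(h_j)$. For the first and third blocks we use $q(h)\le|h|^2$.

The first blocks contribute at most
\[
16\sum_k|\Pi_ky'|^2\sum_{d\ge0}\tau_d^{-2}\le C|y'|^2\le C\sum_l\psi(y_l').
\]

For the other two blocks, fix $l\in R_k$ with $|y_l|>1$. If $(j,l)$ is rounded, then
\[
\sum_{i\in B_j}A_{il}^2\le\Lambda^{k+1-j}=\theta^{-2},\qquad\operatorname{Var}\tilde y_l^j\le\theta|y_l|.
\]
So this pair contributes, in expectation, at most
\[
\frac{|y_l|}\theta\big(\log(1+16\theta^2)+16\big).
\]
The values $\theta>|y_l|$ form a geometric progression with ratio at least $\sqrt2$. Hence these contributions add up to at most $C\log(1+|y_l|)$.

A pair that is not rounded contributes $\log(1+16y_l^2/\tau_{k-j}^2)$. There are at most $C\log(1+|y_l|)$ such pairs with $j>k$, and at most $C\log(1+|y_l|)$ with $j\le k$ and $\tau_{k-j}\le|y_l|$. Each of them contributes at most $C\log(1+|y_l|)$. The remaining pairs, those with $\tau_{k-j}>|y_l|$, are bounded by a geometric series and contribute at most $C$ in total.

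Altogether, the index $l$ contributes at most $C\psi(y_l)$. This proves (ii).
\end{proof}

\subsection{Passing to an admissible density}

\begin{lem}\label{mono}
Let $D\subset\R_+^M$ be increasing, and let $0<c_1\le\dots\le c_M$. Let $\ld\in\R_+^M$ be a random vector with countably many values, finite mean and finite entropy, such that $\xi+\ld\in D$ almost surely. Put $I_i=\cH(\ld\,|\,\xi_{<i})-\cH(\ld\,|\,\xi_{\le i})$. Then some density $\rho$ admissible for $D$ satisfies
\[
\sum_ic_i\int x_i\rho\,dx\le\sum_ic_i(1+2\E\ld_i+I_i).
\]
\end{lem}

\begin{proof}
Let $W_M=0$ on $D$ and $W_M=\infty$ elsewhere. Define, backwards in $i$,
\[
W_{i-1}(x_{<i})=-c_i\log\int_0^\infty\exp\big(-W_i(x_{\le i})/c_i-2x_i\big)\,dx_i.
\]
Each $W_i$ is nonnegative, nonincreasing in every variable, and finite at the points of $D$. Whenever $W_{i-1}(x_{<i})<\infty$, the function
\[
\rho_i(x_i\,|\,x_{<i})=\exp\big((W_{i-1}-W_i)/c_i-2x_i\big)
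\]
is a probability density on $\R_+$. Let $\rho$ be the density with these successive conditional densities. It vanishes outside $D$, and on $D$
\[
\log\rho(x)+2\sum_ix_i=\frac{W_0}{c_1}-\sum_{i<M}\Big(\frac1{c_i}-\frac1{c_{i+1}}\Big)W_i(x_{\le i}).
\]
Since $c_i\le c_{i+1}$, the right-hand side is nondecreasing in each variable. Thus $\rho$ is admissible.

Under $\rho$,
\[
\E\big[\exp\big(x_i+(W_i-W_{i-1})/c_i\big)\,\big|\,x_{<i}\big]\le\int_0^\infty e^{-t}\,dt=1.
\]
Jensen's inequality gives $\E[c_ix_i+W_i\,|\,x_{<i}]\le W_{i-1}$. Summing over $i$, we get $\sum c_i\int x_i\rho\,dx\le W_0$.

To bound $W_0$, let now $x=\xi+\ld$, and let $\nu_i$ be the conditional density of $x_i$ given $(\xi_{<i},\ld)$. By Bayes' formula,
\[
\nu_i(x_i)=e^{-\xi_i}\,\frac{\Pr(\ld\,|\,\xi_{\le i})}{\Pr(\ld\,|\,\xi_{<i})},
\]
so $\E\log\nu_i(x_i)=-1+I_i$. For any density $\nu$, Jensen's inequality gives $-\log\int e^{-U}\le\int(U+\log\nu)\nu$. Applying this with $\nu=\nu_i$ and $U=W_i/c_i+2x_i$, we obtain
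\[
\E W_{i-1}(x_{<i})\le\E W_i(x_{\le i})+c_i(2\E x_i-1+I_i).
\]
It remains to sum over $i$, and to use $W_M(x)=0$ and $\E x_i=1+\E\ld_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix a positive vector $c$. After relabelling, we may assume that its entries are nondecreasing. Take $B_j'$ and $H_j$ from Lemma~\ref{local}. On each nonempty $B_j'$, define $\ld$ by Lemma~\ref{compress} with $H=H_j$ and $b=\Lambda^j$, independently for different $j$. On all remaining coordinates put $\ld_i=1$, so that $1-\xi_i-\ld_i\le0$ there.

By \eqref{corr} and Lemma~\ref{local}(ii), almost surely, for all $f\in X$,
\[
\sum_i(1-\xi_i-\ld_i)\phi(f_i)\le\frac3\gamma\sum_jq(h_j)\le\frac{C_1}\gamma\sum_{l\in R}\psi(f_l).
\]
This fixes the absolute constant $C_1$, and shows that $\xi+\ld\in D_R$.

By Lemma~\ref{compress} and Lemma~\ref{local}(i), $\E\ip c\ld\le C\gamma\sum c_i$. The numbers $I_i$ are nonnegative. By independence, they vanish outside $\bigcup B_j'$, and $\sum_{i\in B_j'}I_i\le\cH(\ld|_{B_j'})$. Hence $\sum c_iI_i\le C\gamma\sum c_i$. Lemma~\ref{mono} now gives an admissible $\rho$ with
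\begin{equation}\label{avg}
\sum_ic_i\int x_i\rho\,dx\le(1+C_2\gamma)\sum_ic_i,
\end{equation}
where $C_2$ is absolute.

The finite mean vectors of the densities admissible for $D_R$ form a convex set $\mathcal M\subset\R_+^M$, which does not depend on $c$. Suppose that $\mathcal M$ misses the open set $\{x:\ x_i<1+2C_2\gamma\text{ for all }i\}$. By separation, there is a nonzero $c\ge0$ such that $\ip cx\ge(1+2C_2\gamma)\sum c_i$ on $\mathcal M$. This contradicts \eqref{avg} for the weight $c+t\mathbf 1$ when $t>0$ is small. The proposition follows, and with it Theorem~\ref{T2}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T3}}

Both deductions are standard. The first follows \cite[Section 2]{DK}, and the second follows \cite[Section 5]{DPSTT}.

\begin{proof}[Proof of Theorem \ref{T1}]
The functions $|f|^p$, with $f\in X_N$, $\|f\|_2=1$ and $p\in[p_0,2]$, form a compact set in the uniform norm. Their integrals are bounded away from zero. Apply the law of large numbers to a finite net of this set. For some $k$, this gives $2^km$ points for which \eqref{MZ} holds with error $\va/4$, for all $p\in[p_0,2]$.

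Suppose that $M=2^jm$ points, with $j\ge1$, satisfy \eqref{MZ} for all these $p$ with an error at most $1/2$. By \eqref{Nik} and the case $p=2$, the space of the vectors $(f(\xi^i))_{i\le M}$ satisfies \eqref{lev} with $\delta=2KN/M$. Keep the $M/2$ points that receive the sign $+1$ in Theorem~\ref{T2}. The discrete mean of $|f|^p$ changes by
\[
\frac1M\Big|\sum_is_i|f(\xi^i)|^p\Big|\le Cp_0^{-2}\sqrt{\frac{KN}{2^jm}}\,\|f\|_p^p.
\]
The sum of these relative errors over all $j\ge1$ is at most $Cp_0^{-2}\sqrt{KN/m}$. This is at most $\va/4$ if the constant in the theorem is large enough. So the halving can be carried out for $j=k,\dots,1$, and the total error never exceeds $\va/2$.

For a complex space, apply the real case to the functions $\operatorname{Re}(e^{i\theta}f(x))$ on $\Omega\times[0,2\pi]$. They form a real space of dimension $2N$ that satisfies \eqref{Nik} with the same $K$. Then replace $f$ by $e^{i\alpha}f$ and average the resulting inequalities over $\alpha$.
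\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use Lewis's change of density \cite{Le}, extended to $0<p<1$ in \cite[Theorem 2.1]{SZ}. It provides a basis $\varphi_1,\dots,\varphi_N$ of $X_N$ such that $F=(\sum\varphi_j^2)^{1/2}$ satisfies $\|F\|_p=1$ and
\[
\int_{F>0}\Big(\sum_ja_j\varphi_j\Big)^2F^{p-2}\,d\mu=|a|^2/N,\qquad a\in\R^N.
\]
Equip $\{F>0\}$ with the probability measure $F^pd\mu$. The map $f\mapsto f/F$ preserves the $L_p$ norm. By the Cauchy--Schwarz inequality, its image satisfies \eqref{Nik} with $K=1$. Apply Theorem~\ref{T1} to this image with $p_0=p$, and take $\ld_j=m^{-1}F(\xi^j)^{-p}$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

Let $\Omega$ consist of the grid $[n]^k$, with total mass $1/K$ spread uniformly, and of one more point that carries the remaining mass. Let $X_N$ consist of the functions that vanish at the extra point and are given on the grid by
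\[
f(\omega)=y_1(\omega_1)+\dots+y_k(\omega_k),\qquad y_1,\dots,y_k\in\R^n.
\]
The dimension is $k(n-1)+1$. The space is invariant under permutations of the values of each coordinate. So the sum of the squares of an orthonormal basis is constant on the grid, and equals $KN$. This gives \eqref{Nik}.

Take a discretization with error $\va$, with or without weights, and let $m_0$ be the number of its points in the grid. Let $\ld(\omega)$ be $K$ times the total weight placed at $\omega$, and put $d(\omega)=\ld(\omega)-n^{-k}$. If all the $y_a$ have entries $\pm1$, then
\begin{equation}\label{err}
\Big|\sum_\omega d(\omega)|f(\omega)|^p\Big|\le\va k^p.
\end{equation}

Replace each $y_a$ by $\eta_ay_a$, where the $\eta_a$ are independent random signs. Multiply the sum in \eqref{err} by $\eta_1\cdots\eta_k$ and take the expectation. This gives
\[
|\Gamma|\,\Big|\sum_\omega d(\omega)y_1(\omega_1)\cdots y_k(\omega_k)\Big|\le\va k^p,\qquad\Gamma=\E\,\eta_1\cdots\eta_k\Big|\sum_a\eta_a\Big|^p.
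\]
Since $k$ is even, \eqref{int} gives
\[
|\Gamma|=a_p^{-1}\int_0^\infty r^{-1-p}\sin^kr\,dr>0
\]
for $p<2$. For $p=k=2$ we have $\Gamma=2$. Choose $y_2,\dots,y_k$ at random, and then choose $y_1$ optimally. Applying Khinchin's inequality $k-1$ times, we obtain
\begin{equation}\label{mixed}
\sum_{l=1}^n\Big(\sum_{\omega:\,\omega_1=l}d(\omega)^2\Big)^{1/2}\le C(p,k)\,\va.
\end{equation}

If $m_0>n^k/4$, then $m_0>n\va^{-2}/4$ by the assumption on $\va$. Suppose that $m_0\le n^k/4$. At least $n/2$ of the slices $\{\omega_1=l\}$ contain at most $2m_0/n\le n^{k-1}/2$ sampling points. The indicator of a slice belongs to $X_N$, so the sum of $\ld$ over each slice is at least $3/(4n)$. Hence, in each of these $n/2$ slices, the sum of $d$ over the sampled points is at least $1/(4n)$. By the Cauchy--Schwarz inequality, the left-hand side of \eqref{mixed} is at least
\[
\frac n2\cdot\frac1{4n}\sqrt{\frac n{2m_0}}.
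\]
In both cases, $m_0\ge c(p,k)N\va^{-2}$, which is the weighted bound.

With equal weights, the indicator of the grid gives $m_0/m\le(1+\va)/K$. Thus $m\ge Km_0/2$, and the proof is complete.\qed

\section{Discussion}\label{sec:disc}

The linear dependence on $KN$, simultaneously in $p$, is due to Dai and Kosov \cite{DK}. So is the reduction of this problem to a selection theorem with paired signs. What is new in Theorem~\ref{T1} is the optimal dependence on $\va$. The selection theorem of \cite{DK} is proved by multiscale approximation and the Lov\'asz local lemma. Our proof has no chaining over accuracies: the factor $\sqrt\delta$ comes directly from Lemma~\ref{type2}. Like \cite{DK}, we rely on \cite{MSS}, so we do not obtain a new proof of the quadratic case.

Several other ingredients have earlier sources. The passage from a nearly invariant measure to signs comes from the solution of the Koml\'os conjecture \cite{GFL,KL}; for related applications to matrix partitions, see \cite{Er}. Conditioning on a Gaussian observation, as in Lemma~\ref{type2}, is familiar from Eldan's stochastic localization \cite{El}. The random roundings in Lemmas~\ref{compress} and \ref{local} are versions of Maurey's empirical method, and unbiased rounding of frame coefficients also appears in \cite[Section 3.1]{DK}.

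For $k=2$, Theorem~\ref{T4} is a variant of the known lower bounds for cut sparsifiers; see \cite{CKST}. The lower bounds of Li, Wang and Woodruff \cite{LWW} and of Li \cite{Li} allow exponentially small $\va$, and the bound in \cite{Li} applies to arbitrary linear embeddings. However, they lose polylogarithmic factors. Theorem~\ref{T4} concerns sampling only, and loses no such factor when $\va$ is polynomially small.

Two questions are not settled here. First, the best constant in Theorem~\ref{T1} lies between $p_0^{-1}$ and $p_0^{-4}$, up to absolute factors, and we do not know its order. Second, we do not determine the exact order of $m$ when $\va$ decreases faster than every power of $N$. Some restriction on $\va$ in Theorem~\ref{T4} is unavoidable, since for fixed $N$ and $p\ge1$ the exponent of $1/\va$ in the weighted problem is smaller than $2$; see \cite{Li2}.

\end{document}
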